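\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Simpler Spanning on Theta-5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that every $\Theta_5$-graph has spanning ratio at most
$3+\sqrt5<5.24$. This implies, and improves, the bound of $5.70$
[Bose, Hill, and Ooms. Improved spanning on Theta-5. arXiv:2106.01236, 2021].
\end{abstract}

\section{Introduction}

Let $P$ be a finite set of points in the plane, and let $G$ be a graph on $P$
in which each edge is weighted by its Euclidean length. We call $G$ a
\emph{$t$-spanner} if any two points $a,b\in P$ are joined in $G$ by a path of
length at most $t|ab|$. The least such $t$ is the \emph{spanning ratio} of $G$.
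In the \emph{$\Theta_k$-graph} of $P$, every point is the apex of $k$ congruent
cones, and in each cone it is joined to the point that comes first in the
direction of the bisector. We prove the following.

\begin{theorem}\label{main}
For every finite set $P$ of points in the plane, the $\Theta_5$-graph of $P$
has spanning ratio at most $3+\sqrt5<5.24$. In particular, it is a
$5.70$-spanner.
\end{theorem}

These graphs go back to Clarkson~\cite{clarkson} and to Keil and
Gutwin~\cite{keil}. For $k\geq7$, Ruppert and Seidel~\cite{ruppert} bounded the
spanning ratio by $1/(1-2\sin(\pi/k))$, and Bose, De Carufel, Morin, van
Renssen, and Verdonschot~\cite{tight} later sharpened this bound. For $k=6$,
Bonichon, Gavoille, Hanusse, and Ilcinkas~\cite{bonichon} derived the ratio $2$
from a theorem of Chew~\cite{chew}. For $k=4$, Bose, De Carufel, Hill, and
Smid~\cite{theta4} proved an upper bound of $17$, and for $k=3$ there is no
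constant bound~\cite{elmolla}. For $k=5$, Bose, Morin, van Renssen, and
Verdonschot~\cite{theta5} placed the worst-case ratio between $3.798$ and
$9.96$. The best previous upper bound that we know of is
\[
\frac{\sin(3\pi/10)}{\sin(2\pi/5)-\sin(3\pi/10)}=5.69\ldots,
\]
due to Bose, Hill, and Ooms~\cite{bho}. Their proof is an induction on
Euclidean distance with eight geometric cases. It uses an auxiliary pentagon, a
transformation that moves the points to a worst-case position, and several
trigonometric optimizations.

We keep the inductive scheme of~\cite{theta5,bho}. To connect $a$ and $b$, take
an edge at $a$, an edge at $b$, or both, and bridge the remaining gap by
induction. What we change is how the gap is measured. We use the norm whose
unit ball is a regular decagon with sides perpendicular to the cone bisectors.
Polygonal norms have been used for such graphs before. In particular, Bose, De
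Carufel, Hill, and Stuart~\cite{theta6} analyze the directed $\Theta_6$-graph
with hexagonal norms, charging the length of an edge to the progress it makes
in such a norm, as we do. The decagon helps in two ways.
\begin{enumerate}
\item The norm is a maximum of linear functions, so we can bound the
contribution of each edge to the gap separately. No point has to be moved and
no function has to be optimized.
\item A single edge can fail in only one of the ten directions. Knowing this
direction gives the bounds needed to show that the two edges together succeed.
\end{enumerate}

Section~\ref{prelim} defines the norm and reduces Theorem~\ref{main} to showing
that one of three inequalities holds. Section~\ref{analysis} determines what
happens when the first of them fails, and Section~\ref{twoedges} finishes the
proof. Section~\ref{open} states what remains open. The proof does not rely on
any of the cited results.

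\section{Preliminaries}\label{prelim}

Throughout, $\tau=(\sqrt5-1)/2=0.618\ldots$ and $K=2/\tau^2=3+\sqrt5$. We have
$\cos(\pi/5)=1/(2\tau)$ and $\cos(2\pi/5)=\tau/2$, as well as
\[
1-\tau=\tau^2<\tfrac12,\qquad 1-\tau^3=2\tau^2,\qquad \tau^3<\tfrac14 .
\]

Let $e_i$ be the unit vector at angle $i\pi/5$, with indices taken modulo $10$.
For a vector $x$, write $|x|$ for its Euclidean length and
$x_i=\langle x,e_i\rangle$ for its projection on $e_i$. Since $e_{i+5}=-e_i$
and $e_{i-1}+e_{i+1}=2\cos(\pi/5)\,e_i$,
\begin{equation}\label{rec}
x_{i+5}=-x_i\qquad\text{and}\qquad x_i=\tau\,(x_{i-1}+x_{i+1}).
\end{equation}
Our norm is
\[
\norm{x}=\max_i x_i\leq|x| .
\]
For $x\neq0$, we have $\norm{x}=x_i$ exactly when the angle between $x$ and
$e_i$ is at most $\pi/10$. Let $W_i$ be the closed cone spanned by $e_{i-1}$
and $e_{i+1}$, and let $T_i$ be the triangle $\{x\in W_i: x_i\leq1\}$. See
Figure~\ref{fig}.

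\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.45,baseline=0pt]
\filldraw[fill=black!12] (0,0)--(-36:1.236)--(36:1.236)--cycle;
\foreach \i in {0,...,9}{
  \draw[thick] ({36*\i-18}:1.0515)--({36*\i+18}:1.0515);
  \draw[->,gray] (0,0)--({36*\i}:1);
  \node at ({36*\i}:1.42) {$e_{\i}$};
}
\node at (18:0.72) {$T_0$};
\end{tikzpicture}
\qquad\quad
\begin{tikzpicture}[scale=2.5,baseline=0pt]
\draw[dashed] (0,0)--(1,-0.7265)--(1,0.7265)--cycle;
\draw[dashed] (1,0.3249)--(-0.236,0.3249)--(0.618,-0.8507)--cycle;
\draw[->,thick] (0,0)--(1,0.3249) node[pos=0.5,below] {$v$};
\draw[->,thick] (0,0)--(0.95,-0.62) node[pos=0.5,above] {$p$};
\draw[->,thick] (0.599,-0.721)--(1,0.3249) node[pos=0.62,left] {$q$};
\node[left] at (0,0) {$a$};
\node[right] at (1,0.3249) {$b$};
\node[right] at (0.99,-0.62) {$c$};
\node[left] at (0.54,-0.76) {$d$};
\end{tikzpicture}
\caption{Left: the unit ball of the norm and the triangle $T_0$. Right: the
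edges $ac$ and $bd$ inside the triangles $a+T_0$ and $b-T_1$.}\label{fig}
\end{figure}

Choose the axes so that the five cones at a point $a\in P$ are $a+W_i$ for even
$i$. A ray shared by two cones is assigned to one of them. If the cone $a+W_i$
contains points of $P\setminus\{a\}$, the $\Theta_5$-graph has an undirected
edge from $a$ to one such point $c$ that minimizes $(c-a)_i$. The rays may be
assigned and ties broken arbitrarily, so we need no general position
assumption.

Let $\delta(a,b)$ be the length of a shortest path from $a$ to $b$ in this
graph. We prove that
\begin{equation}\label{goal}
\delta(a,b)\leq K\norm{b-a}\qquad\text{for all }a,b\in P,
\end{equation}
by induction over the finitely many values of $\norm{b-a}$. The base case $a=b$
is trivial.

Let $a\neq b$. Let $ac$ be the edge chosen by $a$ in its cone containing $b$,
and let $bd$ be the edge chosen by $b$ in its cone containing $a$. We allow
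$c=b$, $d=a$, and $c=d$. Put
\[
v=b-a,\qquad p=c-a,\qquad q=b-d .
\]
As in~\cite{bho}, we consider three paths: the edge $ac$ followed by a shortest
path from $c$ to $b$; a shortest path from $a$ to $d$ followed by the edge
$db$; and the edges $ac$ and $db$ joined by a shortest path from $c$ to $d$.
The gaps to be bridged are $b-c=v-p$, $d-a=v-q$, and $c-d=p+q-v$. The
corresponding inequalities are
\begin{align}
|p|+K\norm{v-p}&\leq K\norm{v},\tag{A}\label{A}\\
|q|+K\norm{v-q}&\leq K\norm{v},\tag{B}\label{B}\\
|p|+|q|+K\norm{p+q-v}&\leq K\norm{v}.\tag{C}\label{C}
\end{align}
Suppose that one of them holds. Since $p,q\neq0$, its gap has norm strictly
less than $\norm{v}$, so the induction hypothesis applies to that gap. The
left-hand side then bounds the length of the corresponding path,
and~\eqref{goal} follows. It therefore suffices to show that one of \eqref{A},
\eqref{B}, and \eqref{C} holds.

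\begin{observation}\label{obs}
In showing this, we may assume that
\[
\norm{v}=1,\qquad v\in T_0\cap T_1,\qquad
p\in T_0,\quad p_0\leq v_0,\qquad q\in T_1,\quad q_1\leq v_1 .
\]
\end{observation}

\begin{proof}
By the choice of $c$, there is an even $i$ with $v,p\in W_i$ and $p_i\leq v_i$.
By the choice of $d$, and because negation shifts indices by $5$, there is an
odd $j$ with $v,q\in W_j$ and $q_j\leq v_j$. The cones $W_i$ and $W_j$ share
the nonzero vector $v$ and $i-j$ is odd, so $j=i\pm1$. Hence some symmetry of
the decagon maps $e_i$ to $e_0$ and $e_j$ to $e_1$. Apply it to $v$, $p$, and
$q$, and scale so that $\norm{v}=1$. This does not affect the three
inequalities, and it gives $v_0,v_1\leq1$.
\end{proof}

\section{Analysis}\label{analysis}

We begin with the estimates on the triangles $T_j$ that the rest of the proof
uses.

\begin{lemma}\label{triangle}
Every $x\in T_j$ satisfies
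\begin{enumerate}
\item[\textup{(i)}] $|x|\leq2\tau$, and thus $|x|/K\leq\tau^3$;
\item[\textup{(ii)}] $x_i\geq|x|/K$ for $i\in\{j-1,j,j+1\}$;
\item[\textup{(iii)}] $x_{j\pm2}\leq1$ and $x_{j\pm3}\leq\tau^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The angle between $x$ and $e_j$ is at most $\pi/5$, so
$1\geq x_j\geq|x|/(2\tau)$. This is (i). In (ii), the angle between $x$ and
$e_i$ is at most $2\pi/5$, so $x_i\geq\tau|x|/2\geq|x|/K$. Finally, $x$ makes
an angle of at least $\pi/5$ with $e_{j\pm2}$ and at least $2\pi/5$ with
$e_{j\pm3}$. Hence $x_{j\pm2}\leq|x|/(2\tau)\leq1$ and
$x_{j\pm3}\leq\tau|x|/2\leq\tau^2$.
\end{proof}

The inductive step consists of two lemmas, both under the assumptions of
Observation~\ref{obs}. The first is used to prove the second.

\begin{lemma}\label{one}
If \eqref{A} fails, then the vector $r=v-p$ satisfies
\[
r_1\geq2\tau^3,\qquad r_2\geq2\tau^2,\qquad r_3\geq2\tau^3,\qquad r_4\geq0 .
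\]
\end{lemma}

\begin{lemma}\label{two}
If \eqref{A} and \eqref{B} both fail, then \eqref{C} holds.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{two}, one of the three inequalities always holds. This completes
the induction, so $\delta(a,b)\leq K\norm{b-a}\leq(3+\sqrt5)\,|ab|$ for all
$a,b\in P$.
\end{proof}

We prove Lemma~\ref{one} now and Lemma~\ref{two} in the next section.

\begin{proof}[Proof of Lemma~\ref{one}]
The failure of \eqref{A} and Lemma~\ref{triangle}(i) give
\begin{equation}\label{fail}
\norm{r}>1-|p|/K\geq1-\tau^3=2\tau^2 .
\end{equation}
Since $r_0=v_0-p_0\geq0$, the angle between $r$ and $e_0$ is at most $\pi/2$.
Thus $\norm{r}=r_i$ for some $i\in\{-2,-1,0,1,2\}$. Parts (ii) and (iii) of
Lemma~\ref{triangle}, applied to $p\in T_0$ and $v\in T_1$, give
\[
r_i=v_i-p_i\leq1-|p|/K\quad\text{for }i\in\{-1,0,1\},
\qquad
r_{-2}=v_{-2}+p_3\leq2\tau^2 .
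\]
By~\eqref{fail}, only $i=2$ is possible, so $r_2=\norm{r}>2\tau^2$. It follows
that $r$ makes an angle of at most $\pi/10$ with $e_2$, and hence at most
$\pi/2$ with $e_4$. Thus $r_4\geq0$. By~\eqref{rec}, both $r_1=\tau(r_0+r_2)$
and $r_3=\tau(r_2+r_4)$ are at least $\tau r_2>2\tau^3$.
\end{proof}

\section{Proving a spanning ratio of $5.24$}\label{twoedges}

It remains to handle the path that uses both edges.

\begin{proof}[Proof of Lemma~\ref{two}]
Let $w=p+q-v$, and choose $i\in\{1,\dots,10\}$ with $\norm{w}=w_i$. We must
show that
\begin{equation}\label{want}
w_i\leq1-|p|/K-|q|/K .
\end{equation}

Let $\sigma$ be the reflection that exchanges $e_j$ and $e_{1-j}$ for every
$j$. Replacing $(v,p,q)$ by $(\sigma v,\sigma q,\sigma p)$ preserves the
assumptions of Observation~\ref{obs}, exchanges \eqref{A} and \eqref{B}, and
leaves \eqref{C} unchanged. It replaces $w$ by $\sigma w$, and so $i$ by
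$11-i$. We may therefore assume that $1\leq i\leq5$.

If $i=5$, then $w_5=v_0-p_0-q_0$, and \eqref{want} follows from $v_0\leq1$ and
Lemma~\ref{triangle}(ii).

If $1\leq i\leq4$, write $w=q-r$, where $r=v-p$. We bound $q_i$ from above
using $q\in T_1$ and Lemma~\ref{triangle}, and $r_i$ from below using
Lemma~\ref{one}:
\begin{align*}
w_1=q_1-r_1&\leq1-2\tau^3, & w_2=q_2-r_2&\leq2\tau-2\tau^2=2\tau^3,\\
w_3=q_3-r_3&\leq1-2\tau^3, & w_4=q_4-r_4&\leq\tau^2 .
\end{align*}
Both $2\tau^3$ and $\tau^2$ are less than $1/2$, which is less than
$1-2\tau^3$. Hence $w_i\leq1-2\tau^3$. Since $|p|/K$ and $|q|/K$ are each at
most $\tau^3$ by Lemma~\ref{triangle}(i), this gives~\eqref{want}.
\end{proof}

\section{Open Problems}\label{open}

The worst-case spanning ratio of the $\Theta_5$-graph lies between the lower
bound $3.798$ of~\cite{theta5} and $3+\sqrt5=5.236\ldots$, and its exact value
is unknown. Our estimates were chosen for brevity; for instance, the last step
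charges both edges their largest possible length. How close to the lower bound
can one get with the same three paths and a different norm?

\end{document}
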